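\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Images of almost homogeneous varieties]
{On smooth finite images of almost homogeneous projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost homogeneity does not descend along finite morphisms of smooth rational projective varieties. In each dimension at least three, we construct a double cover whose source is almost homogeneous and whose target has connected automorphism group $\Gm$. The dimension of this group is the least possible for a double cover. We also deduce from the linearity theorem of Luo and Meng that a totally invariant subvariety of $\PP^n$ becomes blowup-equivariant after deforming the endomorphism, as Chen, Meng and Zhong expected for curves.
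\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero.

The existence of a finite morphism can force a smooth projective variety to have many automorphisms. For self-maps, the main problem of this kind is due to Fakhruddin \cite[Question 4.4]{Fak03} and Meng--Zhong \cite[Question 1.2]{MZ23}. Recall that a surjective endomorphism $f$ is \emph{int-amplified} when $f^*H-H$ is ample for some ample divisor $H$.

\begin{question}\label{que: toric}
Must a smooth rationally connected projective variety with an int-amplified endomorphism be toric?
\end{question}

The answer is affirmative for surfaces \cite{Nak02}, for Fano threefolds \cite{MZZ22}, for threefolds of Picard number two \cite{CMZ25}, and for Galois endomorphisms \cite{JL26}.

A parallel line of work starts with a symmetric source and asks about its smooth images. Lazarsfeld \cite{Laz84} proved that a smooth finite image of $\PP^n$ is $\PP^n$. Hwang and Mok \cite{HM99} proved that a smooth finite image of a rational homogeneous space of Picard number one is that space or a projective space. By Demailly, Hwang and Peternell \cite{DHP08}, a smooth image of an abelian variety has a homogeneous finite \'etale cover. Occhetta and Wi\'sniewski \cite{OW02} treated smooth images of toric varieties when the target has Picard number one. A local counterpart of Lazarsfeld's theorem appears in \cite{Loc26}.

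All these sources are \emph{almost homogeneous}: the connected automorphism group $\Aut^0$ has a dense orbit. This suggests a common generalization.

\begin{question}\label{que: main}
Let $f\colon Y\to X$ be a finite surjective morphism of smooth projective varieties with $Y$ almost homogeneous. Is some finite \'etale cover of $X$ almost homogeneous?
\end{question}

For non-uniruled $X$, the answer is affirmative by the deformation theorem of Hwang, Kebekus and Peternell \cite{HKP06}. We show that it is negative for rational varieties, already for threefolds. These are simply connected, so \'etale covers cannot help.

\begin{theorem}\label{thm: main}
For every $n\ge3$, there is a finite morphism $f\colon Y\to X$ of degree two between smooth rational projective $n$-folds such that $Y$ is almost homogeneous and $\Aut^0(X)\cong\Gm$.

On the other hand, $\dim\Aut^0(X)\ge1$ whenever $Y\to X$ is a finite morphism of degree two between smooth projective varieties of dimension at least two with $Y$ almost homogeneous.
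\end{theorem}

\begin{proof}
The morphism is constructed in Notation \ref{not: XY}. The assertions are then supplied by the following results:
\begin{itemize}
\item Theorem \ref{thm: source}, on the vector fields of the source;
\item Theorem \ref{thm: target}, on the vector fields of the target;
\item Theorem \ref{thm: bound}, on arbitrary double covers.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
This paper falls short of the classification problem: it does not answer Question \ref{que: toric}. Theorem \ref{thm: main} is a more modest statement, which rules out a general descent principle for vector fields. In our examples $f^*T_X$ is generically generated by global sections, while $h^0(X,T_X)=1$.
\end{remark}

\noindent
{\bf Main difficulties.}
Vector fields on a smooth complete toric variety are governed by Demazure roots \cite{Dem70}. Roots were used to construct open orbits in \cite{AR17}. We seek a fan that has no roots for one lattice, but has $n-1$ roots for a sublattice of index two. The issue is to make the fan smooth for both lattices, since an arbitrary resolution may destroy these roots. We therefore use explicit subdivisions whose new rays all stay in one convex cone.

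\vskip 2mm

We also record an answer to the expectation at the end of the introduction of \cite{CMZ25}. Following that paper, a smooth subvariety $L\subseteq\PP^n$ is \emph{blowup-equivariant} for an endomorphism $f$ if $f$ lifts to a surjective endomorphism of $\operatorname{Bl}_L\PP^n$.

The substantial input is the theorem of Luo and Meng \cite{LM26}; see also \cite{MY26}. It states that if $f$ is a surjective endomorphism of $\PP^n$ of degree at least two, then every irreducible closed subset $L$ with $f^{-1}(L)=L$ is linear.

\begin{proposition}\label{prop: deform}
Let $f$ be a surjective endomorphism of $\PP^n$ of degree at least two. Let $L\subsetneq\PP^n$ be an irreducible closed subset with $f^{-1}(L)=L$. Then there is an algebraic family of surjective endomorphisms $(f_t)_{t\in\mathbb{A}^1}$ such that $f_1=f$, $f_t^{-1}(L)=L$ for all $t$, and $L$ is blowup-equivariant for $f_0$.
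\end{proposition}

\begin{proof}
By linearity, we may choose coordinates $(x,z)$, where $x=(x_1,\dots,x_c)$, such that $L=\{x=0\}$. Write $f=(F(x,z):G(x,z))$ accordingly. On $\mathbb{A}^{n+1}$, we have $F(x,z)=0$ if and only if $x=0$. Since $f$ is a morphism, $G(0,z)=0$ forces $z=0$. Hence
\[
f_t\coloneqq\bigl(F(x,tz):G(x,z)\bigr)
\]
is a morphism for every $t$, and $f_t^{-1}(L)=L$.

Moreover, $F(x,0)$ defines an endomorphism $g$ of $\PP^{c-1}$. The blowup of $L$ is the closure in $\PP^n\times\PP^{c-1}$ of the graph of $(x:z)\mapsto(x)$. The finite morphism $f_0\times g$ preserves this closure and induces the required lift.
\end{proof}

\section{Preliminary}

\subsection{Vector fields}
For a smooth projective variety $Z$, the Lie algebra of $\Aut^0(Z)$ is $H^0(Z,T_Z)$. Thus $Z$ is almost homogeneous exactly when its global vector fields span the tangent space at some point.

\begin{lemma}\label{lem: blowup}
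Let $Z$ be a smooth variety of dimension at least two. Let $\widetilde Z\to Z$ be the blowup of a finite set $S$. Then $H^0(\widetilde Z,T_{\widetilde Z})$ is the space of global vector fields on $Z$ vanishing on $S$.
\end{lemma}

\begin{proof}
A vector field on $\widetilde Z$ induces one on $Z\setminus S$, which extends to $Z$ by normality. Now let $\xi$ be a vector field on $Z$, and let $x_1,\dots,x_n$ be local parameters at $p\in S$. The $i$-th chart of the blowup has coordinates $x_i$ and $y_j=x_j/x_i$ for $j\ne i$. On it,
\[
\xi(y_j)=\frac{\xi(x_j)-y_j\,\xi(x_i)}{x_i}.
\]
These functions are all regular if and only if every $\xi(x_j)$ vanishes at $p$.
\end{proof}

\subsection{Toric varieties}
Our reference is \cite{CLS11}.

\begin{notation}
Let $N$ be a lattice, and let $\Sigma$ be a smooth complete fan in $N_{\mathbb R}$.
\begin{enumerate}
\item The associated toric variety is $X(\Sigma,N)$.
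\item A \emph{generator} of $\Sigma$ is the primitive vector $v\in N$ on one of its rays. The corresponding orbit of codimension one is $O(v)$.
\item For $v\in N\otimes\kk$, the vector field $\partial_v$ is defined on characters by $\partial_v(\chi^m)=m(v)\chi^m$, where $m\in\Hom(N,\Z)$.
\item A \emph{root} is an element $m\in\Hom(N,\Z)$ which takes the value $-1$ on one generator $v_m$ and is nonnegative on all the other generators.
\end{enumerate}
\end{notation}

The stabilizer in the torus of a point of $O(v)$ is the one-parameter subgroup given by $v$. Hence $\partial_w$ vanishes at such a point if and only if $w\in\kk v$.

\begin{theorem}[Demazure \cite{Dem70}]\label{thm: Demazure}
The global vector fields of the smooth complete toric variety $X(\Sigma,N)$ form the space
\[
\{\partial_v\mid v\in N\otimes\kk\}\ \oplus\bigoplus_{m\text{ a root}}\kk\cdot\chi^m\partial_{v_m}.
\]
\end{theorem}

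We write $\langle v_1,\dots,v_s\rangle$ for the cone spanned by $v_1,\dots,v_s$. Let $\tau=\langle v_1,\dots,v_s\rangle\in\Sigma$, where the $v_i$ are generators and $s\ge2$. The \emph{star subdivision at $\tau$} adds the single generator $v_\tau=v_1+\dots+v_s$. It corresponds to blowing up a smooth orbit closure, so it preserves smoothness and projectivity. Its definition gives the following properties.
\begin{itemize}
\item[(S1)] A cone of $\Sigma$ remains in the new fan if and only if it does not contain $\tau$. Every new cone has $v_\tau$ as a generator.
\item[(S2)] If $\sigma\in\Sigma$ contains $\tau$, then replacing any one $v_i$ by $v_\tau$ among the generators of $\sigma$ gives a cone of the new fan.
\end{itemize}

\section{Framework for the construction}

\begin{notation}
Fix $n\ge3$, and put $r=n-1$ and $N=\Z^r\oplus\Z$. We write vectors as $(a_1,\dots,a_r;c)$, and let $e_1,\dots,e_r$ be the standard basis of the first summand.

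A vector of $N$ is \emph{even} or \emph{odd} according to the parity of $c$. The even vectors form a sublattice $N'$ of index two. Define
\[
m_i(a_1,\dots,a_r;c)\coloneqq\frac c2-a_i\qquad(1\le i\le r).
\]
These linear forms are integral on $N'$. Consider the convex cone
\[
K\coloneqq\{v\in N_{\mathbb R}\mid m_i(v)\ge0\text{ for all }i\}.
\]
Set $j(1)=2$ and $j(i)=1$ for $2\le i\le r$. Finally, put
\begin{gather*}
w_+\coloneqq(0,\dots,0;1),\qquad w_-\coloneqq(-1,\dots,-1;-1),\\
u_i^\pm\coloneqq e_i-e_{j(i)}+2w_\pm,\qquad v_0\coloneqq2w_+-e_1.
\end{gather*}
\end{notation}

We shall use repeatedly that
\begin{equation}\label{eq: values}
m_i(e_k)=-\delta_{ik},\qquad m_i(w_+)=m_i(w_-)=\tfrac12.
\end{equation}

\begin{lemma}\label{lem: fan}
There is a projective fan $\Sigma$, smooth for $N$, with the following properties.
\begin{enumerate}
\item Its generators include $\pm e_i$, $w_\pm$, $w_\pm-e_1$, $u_i^\pm$ and $v_0$.
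\item Every generator other than $e_1,\dots,e_r$ lies in $K$.
\item No cone has two odd generators.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the fan whose maximal cones are $\langle\pm e_1,\dots,\pm e_r,w_\pm\rangle$, with all signs chosen independently. It defines the fibre product over $\PP^1$ of $r$ copies of the Hirzebruch surface $\mathbb F_1$. It is therefore smooth and projective, and it satisfies (2) by \eqref{eq: values}.

\vskip 1mm
\noindent{\bf Step 1.}
Subdivide at the two cones $\langle w_\pm,-e_1\rangle$, and then at the two cones $\langle w_\pm,-e_2\rangle$. By (S1), each is still present when its turn comes. The new generators $w_\pm-e_1$ and $w_\pm-e_2$ lie in $K$.

The initial fan contains $\langle e_i,w_\pm,-e_{j(i)}\rangle$. This cone contains exactly one of the four subdivided cones. By (S1) and (S2), the resulting fan contains
\[
\tau_i^\pm\coloneqq\langle e_i,\ w_\pm,\ w_\pm-e_{j(i)}\rangle.
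\]

\noindent{\bf Step 2.}
The $\tau_i^\pm$ are $2r$ distinct three-dimensional cones. By (S1), we may subdivide at them successively. The new generators are the $u_i^\pm$. They lie in $K$, because \eqref{eq: values} gives
\[
m_k(u_i^\pm)=1-\delta_{ki}+\delta_{k,j(i)}\ge0.
\]
No two-dimensional cone is removed in this step. In particular, the face $\langle w_+,w_+-e_1\rangle$ of $\tau_2^+$ remains.

\vskip 1mm
\noindent{\bf Step 3.}
Subdivide successively at all two-dimensional cones with two odd generators. Each new generator is even. By (S1), each subdivision removes exactly one such cone and creates none. The process thus ends with a fan satisfying (3).

All odd generators lie in $K$, since the $e_i$ are even. Their sums lie in $K$ too, so (2) persists. The subdivision at $\langle w_+,w_+-e_1\rangle$ introduces $v_0$, which completes (1).
\end{proof}

Fix such a fan $\Sigma$. Put $X_0=X(\Sigma,N)$ and $Y_0=X(\Sigma,N')$. The inclusion $N'\subseteq N$ induces a finite morphism $f_0\colon Y_0\to X_0$ of degree two.

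\begin{lemma}\label{lem: cover}
The variety $Y_0$ is smooth and projective. The morphism $f_0$ is \'etale over $O(v_0)$.
\end{lemma}

\begin{proof}
Projectivity follows from the finiteness of $f_0$. The generators of a maximal cone form a basis of $N$, so at least one of them is odd. By Lemma \ref{lem: fan}(3), exactly one is odd. Doubling that generator gives a basis of $N'$. Hence $Y_0$ is smooth.

In the corresponding affine charts, $f_0$ has the form
\[
(t_1,t_2,\dots,t_n)\longmapsto(t_1^2,t_2,\dots,t_n),
\]
where $t_1$ corresponds to the odd generator. So the branch locus is the union of the toric divisors of the odd generators. It misses $O(v_0)$, since $v_0$ is even.
\end{proof}

\begin{notation}\label{not: XY}
Choose a point $p\in O(v_0)\subseteq X_0$. By Lemma \ref{lem: cover}, its scheme-theoretic inverse image consists of two reduced points $q_1,q_2$. Set
\[
X\coloneqq\operatorname{Bl}_pX_0,\qquad
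Y\coloneqq X\times_{X_0}Y_0=\operatorname{Bl}_{\{q_1,q_2\}}Y_0.
\]
The last equality holds because $f_0$ is flat. Both varieties are smooth, projective and rational of dimension $n$. The projection $f\colon Y\to X$ is finite of degree two.
\end{notation}

\section{Vector fields on the source, Proof of Theorem \ref{thm: source}}

In this section we work with the lattice $N'$.

\begin{theorem}\label{thm: source}
Under Notation \ref{not: XY}, the variety $Y$ is almost homogeneous.
\end{theorem}

\begin{proof}
The vectors $e_1,\dots,e_r,v_0$ are even, so they are also generators for $N'$. By \eqref{eq: values} and Lemma \ref{lem: fan}(2), the form $m_i$ takes the value $-1$ on $e_i$ and is nonnegative on every other ray. Thus $m_i$ is a root for $N'$. By Theorem \ref{thm: Demazure},
\[
\xi_0\coloneqq\partial_{v_0},\qquad
\xi_i\coloneqq\chi^{m_i}\partial_{e_i}\quad(1\le i\le r)
\]
are global vector fields on $Y_0$.

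The points $q_1,q_2$ lie in the orbit of $Y_0$ corresponding to $v_0$. The field $\xi_0$ vanishes on this orbit. For $i\ge1$, the field $\partial_{e_i}$ is regular, and $\chi^{m_i}$ vanishes along this orbit to order
\[
m_i(v_0)=1+\delta_{i1}>0.
\]
So $\xi_0,\dots,\xi_r$ all vanish at $q_1$ and $q_2$. They lift to $Y$ by Lemma \ref{lem: blowup}.

Finally, $v_0,e_1,\dots,e_r$ is a basis of $N'\otimes\kk$, and the characters $\chi^{m_i}$ are invertible on the torus. Hence these $n$ vector fields span the tangent space of $Y$ at every point of the torus.
\end{proof}

\section{Vector fields on the target, Proof of Theorem \ref{thm: target}}

We now return to the lattice $N$.

\begin{theorem}\label{thm: target}
Under Notation \ref{not: XY}, we have $\Aut^0(X)\cong\Gm$.
\end{theorem}

We first exclude all roots.

\begin{lemma}\label{lem: no root}
The fan $\Sigma$ has no root for the lattice $N$.
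\end{lemma}

\begin{proof}
Suppose that $m$ is a root, and write
\[
m(a_1,\dots,a_r;c)=b_1a_1+\dots+b_ra_r+bc
\]
with integer coefficients. All the vectors $\pm e_i$ are generators, and $m$ is negative on only one generator. Thus at most one $b_i$ is nonzero, and that coefficient is $\pm1$. We test $m$ on the generators listed in Lemma \ref{lem: fan}(1).

\vskip 1mm
\noindent{\bf Case: all $b_i$ vanish.}
Then $b\ne0$. If $b<0$, the form $m$ is negative on both $w_+$ and $w_+-e_1$. If $b>0$, it is negative on both $w_-$ and $w_--e_1$. Neither is allowed for a root.

\vskip 1mm
\noindent{\bf Case: $b_i=1$ for some $i$.}
Then $v_m=-e_i$. Hence $m(w_+)=b\ge0$ and $m(w_-)=-1-b\ge0$, which is impossible.

\vskip 1mm
\noindent{\bf Case: $b_i=-1$ for some $i$.}
Then $v_m=e_i$. The coordinates $(a_i,c)$ of $u_i^+$ and $u_i^-$ are $(1,2)$ and $(-1,-2)$, respectively. Therefore
\[
m(u_i^+)=2b-1\ge0,\qquad m(u_i^-)=1-2b\ge0.
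\]
This gives $b=\frac12$, whereas $b$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: target}]
By Theorem \ref{thm: Demazure} and Lemma \ref{lem: no root}, every global vector field on $X_0$ has the form $\partial_w$ with $w\in N\otimes\kk$. It vanishes at $p$ exactly when $w\in\kk v_0$. Lemma \ref{lem: blowup} then gives $h^0(X,T_X)=1$.

The one-parameter subgroup defined by the primitive vector $v_0$ acts faithfully on $X_0$ and fixes $p$. It therefore embeds $\Gm$ in $\Aut^0(X)$. The latter group is connected of dimension one, so the two coincide.
\end{proof}

\begin{remark}
Write $f_*\mathcal O_Y=\mathcal O_X\oplus\mathcal L^{-1}$. Then
\[
H^0(Y,f^*T_X)=H^0(X,T_X)\oplus\Hom(\mathcal L,T_X).
\]
By Theorem \ref{thm: source}, the images of these maps from $\mathcal O_X$ and $\mathcal L$ span $T_X$ generically. A nonzero section of $\mathcal L$ would therefore make $X$ almost homogeneous. So $H^0(X,\mathcal L)=0$, although the branch divisor gives a nonzero section of $\mathcal L^{\otimes2}$. This gap is what prevents the vector fields from descending.
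\end{remark}

\section{Arbitrary double covers, Proof of Theorem \ref{thm: bound}}

It remains to see that the last vector field on the target cannot be removed.

\begin{theorem}\label{thm: bound}
Let $f\colon Y\to X$ be a finite morphism of degree two between smooth projective varieties of dimension at least two. If $Y$ is almost homogeneous, then $H^0(X,T_X)\ne0$.
\end{theorem}

\begin{proof}
Let $\iota$ be the covering involution, and put $G=\Aut^0(Y)$. Suppose that $H^0(X,T_X)=0$.

A nonzero $\iota$-invariant vector field on $Y$ would induce a nonzero derivation of $\mathcal O_X=(f_*\mathcal O_Y)^\iota$. Hence $\iota$ acts as $-1$ on the Lie algebra of $G$. This action preserves brackets, so $G$ is commutative. As $G$ is connected, we also get $\iota g\iota=g^{-1}$ for all $g\in G$.

Let $U=Gy$ be the open orbit. The group $G$ is commutative and acts faithfully on $Y$, so it acts simply transitively on $U$. The involution $\iota$ normalizes $G$ and hence preserves $U$. Write $\iota(y)=hy$ with $h\in G$. Then
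\[
\iota(gy)=g^{-1}hy.
\]
Thus the fixed points of $\iota$ in $U$ correspond to the solutions of $g^2=h$.

Squaring is an endomorphism of $G$ with invertible differential, so it is surjective with finite kernel. Therefore $\iota$ has an isolated fixed point in $U$. However, the fixed locus of $\iota$ is the ramification locus of $f$. Since $X$ and $Y$ are smooth, this locus is cut out by the Jacobian determinant and has pure codimension one. This contradicts $\dim Y\ge2$.
\end{proof}

\begin{thebibliography}{DHP08}

\bibitem[AR17]{AR17}
I.~Arzhantsev and E.~Romaskevich, \emph{Additive actions on toric varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[CLS11]{CLS11}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[CMZ25]{CMZ25}
Z.~Chen, S.~Meng and G.~Zhong, \emph{On smooth rationally connected projective threefolds of Picard number two admitting int-amplified endomorphisms}, arXiv preprint, 2025.

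\bibitem[Dem70]{Dem70}
M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970).

\bibitem[DHP08]{DHP08}
J.-P.~Demailly, J.-M.~Hwang and T.~Peternell, \emph{Compact manifolds covered by a torus}, J. Geom. Anal. \textbf{18} (2008).

\bibitem[Fak03]{Fak03}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003).

\bibitem[HKP06]{HKP06}
J.-M.~Hwang, S.~Kebekus and T.~Peternell, \emph{Holomorphic maps onto varieties of non-negative Kodaira dimension}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[HM99]{HM99}
J.-M.~Hwang and N.~Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds}, Invent. Math. \textbf{136} (1999).

\bibitem[JL26]{JL26}
Z.~Jiang and Y.~Luo, \emph{Varieties admitting polarized Galois endomorphisms}, arXiv:2610.05248.

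\bibitem[Laz84]{Laz84}
R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, in Complete intersections, Lecture Notes in Math. \textbf{1092}, Springer, 1984.

\bibitem[LM26]{LM26}
Y.~Luo and S.~Meng, \emph{Totally invariant subvarieties of $\mathbf P^n$}, arXiv:2610.10103.

\bibitem[Loc26]{Loc26}
\emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem[MY26]{MY26}
Y.~Matsuzawa and S.~Yoshikawa, \emph{Totally invariant subsets of endomorphisms of projective space}, arXiv:2611.36041.

\bibitem[MZ23]{MZ23}
S.~Meng and G.~Zhong, \emph{Rigidity of rationally connected smooth projective varieties from dynamic viewpoints}, Math. Res. Lett. \textbf{30} (2023).

\bibitem[MZZ22]{MZZ22}
S.~Meng, D.-Q.~Zhang and G.~Zhong, \emph{Non-isomorphic endomorphisms of Fano threefolds}, Math. Ann. \textbf{383} (2022).

\bibitem[Nak02]{Nak02}
N.~Nakayama, \emph{Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. \textbf{56} (2002).

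\bibitem[OW02]{OW02}
G.~Occhetta and J.~A.~Wi\'sniewski, \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties}, Math. Z. \textbf{241} (2002).

\end{thebibliography}

\end{document}
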